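# Determining rough insulating cavities from one measurement in a semilinear model of cardiac electrophysiology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of an insulating cavity from one partial boundary measurement for $-\operatorname{div}(A\nabla u)+u^3=f$ and related equations. In the plane we prove uniqueness up to null sets for bounded measurable $A$, with no boundary regularity: we require only that the one-point components of the cavity form a set of capacity zero. A counterexample shows that "capacity zero" cannot be weakened to "finite length". In every dimension we prove uniqueness for Lipschitz $A$ and boundaries that are locally graphs of continuous $W^{1,2}$ functions. In both uniqueness results the competing cavity is arbitrary.

## 1. Introduction

### Known results

Beretta, Cerutti and Pierotti [1] model an infarct scar as a cavity $D\subset\overline\Omega$ in the problem
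$$-\operatorname{div}(A\nabla u)+u^3=f\ \text{ in }\Omega\setminus D,\qquad A\nabla u\cdot\nu=0\ \text{ on }\partial(\Omega\setminus D).\tag{1.1}$$
Their main theorem says that the trace of $u$ on a boundary arc determines $D$. It assumes that the dimension is two, that $A$ is constant, and that both cavities being compared are finite unions of simply connected Lipschitz sets. They leave variable $A$ and dimension three open.

A reconstruction method for planar Lipschitz cavities was given in [2]. Aspri, Beretta, Francini, Pierotti and Vessella [3] proved uniqueness for the time-dependent monodomain system in dimensions two and three, with $C^{2,\alpha}$ cavities and $C^{1,\alpha}$ conductivity. The recent paper [4] recovers a piecewise constant conductivity in the stationary model from the Neumann-to-Dirichlet map.

Nonsmooth defects have been studied for the linear equation. Alessandrini and Rondi [5] treat multiple planar cavities. Belhachmi and Bucur [6] identify planar defects from two measurements, under a pointwise regularity condition that allows infinitely many components. Rondi [7] shows, for the Laplacian in any dimension and a class of nonsmooth defects, that one measurement determines the potential.

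### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain and let $\Omega_1\subset\Omega$ be open and connected. Let $\Sigma\subset\partial\Omega\cap\partial\Omega_1$ be nonempty and relatively open in $\partial\Omega$. Let $A$ be a measurable, symmetric, bounded, uniformly elliptic matrix field on $\mathbb R^n$.

A *cavity* is a compact set $D\subset\overline\Omega\setminus\overline{\Omega_1}$ such that $U=\Omega\setminus D$ is connected. The connectedness assumptions are implicit in [1]; a component of $U$ cut off from $\Omega_1$ would be invisible. We consider
$$\int_U A\nabla u\cdot\nabla\phi+g(x,u)\phi=\ell(\phi)\qquad\text{for all }\phi\in H^1(U)\tag{1.2}$$
in two cases.

* **(S)** The function $g(x,s)$ is measurable in $x$ and strictly increasing in $s$. It is locally Lipschitz in $s$, uniformly in $x$, and $g(x,0)=0$. The source $f\not\equiv0$ vanishes outside $\Omega_1$, and $0\le f\le g(\cdot,M)$ for some $M>0$. We put $\ell(\phi)=\int f\phi$ and seek $u\in H^1(U)\cap L^\infty(U)$. This includes (1.1).
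* **(L)** Here $g=f=0$ and $\ell(\phi)=\int_\Sigma\psi\phi$, where $0\ne\psi\in L^2(\Sigma)$ has mean zero. We seek $u\in H^1_{\rm loc}(U)$ with $\nabla u\in L^2(U)$.

A set is *polar* if there are functions $w\ge0$ of arbitrarily small $H^1(\mathbb R^n)$ norm with $w\ge1$ a.e. on a neighbourhood of the set. Countable sets and sets of finite $\mathcal H^{n-2}$ measure are polar.

### New results

**Theorem 1.** *Let $D_1,D_2$ be cavities, and let $u_i$ solve (1.2) in $U_i=\Omega\setminus D_i$, in case (S) or (L). Assume one of the following.*

*(a) $n=2$, and the union of the one-point components of $D_1$ is polar.*

*(b) $n\ge2$ and $A$ is Lipschitz. Near each point of $\partial U_1$ outside a polar set, $U_1=\{x_n>\varphi(x')\}$ in suitable orthonormal coordinates, with $\varphi\in C(\mathbb R^{n-1})\cap W^{1,2}_{\rm loc}$.*

*If $u_1=u_2$ on $\Sigma$, then $|D_1\triangle D_2|=0$. In particular $D_1$ and $D_2$ have the same interior, and they are equal if each is the closure of its interior.*

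Nothing is assumed about the cavity $D_2$. Null sets cannot be recovered in general: adding an isolated point to a cavity does not change the solution.

Part (a) contains the main theorem of [1]. It covers every planar cavity with countably many components, and every planar cavity without one-point components. The boundary may be fractal or have positive area, and $A$ may be discontinuous.

Part (b) settles the three-dimensional case with variable conductivity. It allows boundaries that are nowhere Lipschitz.

Some hypothesis on the cavity is necessary.

**Theorem 2.** *There are a polygon $\Omega\subset\mathbb R^2$, a matrix field $A$ and a source $f$ as above, and two distinct cavities $D^\pm\Subset\Omega$ such that:*

* *each $D^\pm$ is the closure of its interior;*
* *the one-point components of $D^\pm$ lie in a compact set of finite $\mathcal H^1$ measure;*
* *the two solutions of (1.1) agree on all of $\partial\Omega$.*

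*Uniqueness among cavities that are closures of their interiors also fails in case (L) with $A=I$, in every dimension $n\ge2$.*

The main contributions are Theorem 1 in case (S) and Theorem 2. Case (L) of Theorem 1 comes from the same proof and overlaps with [5, 6, 7]. We do not decide whether $W^{1,2}$ is optimal in (b), or whether the semilinear counterexample can have $A=I$.

As in [1], we begin with unique continuation and end with an energy identity. The difficulty is to show that no current escapes through the common part of the two rough boundaries. We do this with cut-off functions that are almost constant along the current. This property is related to the strong normal traces studied in [8]. In the counterexample, current does escape, through a Cantor set.

## 2. Reduction to cut-off functions

### The direct problem

Problem (1.2) is solvable for every cavity.

In case (S), let $\pi$ be the projection of $\mathbb R$ onto $[0,M]$, and replace $g$ by $g(x,\pi(s))+s-\pi(s)$. The associated energy is convex, continuous and coercive on $H^1(U)$, so it has a minimizer $u$. Testing with $\min(u,0)$ and $(u-M)^+$ gives $0\le u\le M$. Hence $u$ solves (1.2), and it is unique by monotonicity. Since $g(x,u)\le Cu$ and $f\ge0$, $f\not\equiv0$, the weak Harnack inequality gives $u>0$ in $U$.

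In case (L), the trace and Poincaré inequalities near $\overline\Sigma$, together with the connectedness of $U$, give $|\ell(\phi)|\le C\|\nabla\phi\|_2$. The Lax–Milgram theorem gives a nonconstant solution, unique up to a constant. If $n=2$ or $A$ is Lipschitz, then $\nabla u\ne0$ a.e. Indeed, in the plane $u$ is locally the real part of a nonconstant quasiregular map [9], and for Lipschitz $A$ the function $|\nabla u|$ is locally a Muckenhoupt weight [10].

Thus, for the coefficients in Theorem 1 and for any cavity,
$$e(u):=\frac{A\nabla u\cdot\nabla u}{1+u^2}+g(x,u)\arctan u>0\quad\text{a.e. in }U.\tag{2.1}$$

### Proof of Theorem 1

The following proposition is proved in Sections 3 and 4.

**Proposition 3.** *Let $D$ satisfy (a) or (b), and let $u$ solve (1.2). Let $\chi\in C_c^\infty(\mathbb R^n;[0,1])$ vanish near $\overline\Sigma$. Then there are $\eta_k\in H^1(U)$, compactly supported in $U$, such that $0\le\eta_k\le1$, $\eta_k\to1$ in measure, and*
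$$\int_U\chi\,|A\nabla u\cdot\nabla\eta_k|\to0.$$

Let $G$ be the component of $U_1\cap U_2$ containing $\Omega_1$. Since $\Omega$ is Lipschitz and $\overline\Sigma\subset\overline{\Omega_1}$, the set $G$ contains all points of $\Omega$ close to $\overline\Sigma$.

In $G$, the difference $w=u_1-u_2$ solves $\operatorname{div}(A\nabla w)=qw$ with $q\in L^\infty$. It has zero Cauchy data on $\Sigma$, so its extension by zero across a piece of $\Sigma$ is still a solution. A solution of such an equation on a connected open set vanishes identically if it vanishes on a ball. This holds for measurable $A$ when $n=2$ [11] and for Lipschitz $A$ in all dimensions [12]. Hence $u_1=u_2$ in $G$.

Let $\phi\in H^1(U_1)$ have compact support in $U_1$. Every point of $U_2$ has a neighbourhood that either misses $\operatorname{supp}\phi$ or lies in a single component of $U_1\cap U_2$. Therefore $1_G\phi\in H^1(U_2)$, with gradient $1_G\nabla\phi$. Test the equation for $u_1$ with $\phi$, test the equation for $u_2$ with $1_G\phi$, and subtract. With $V=U_1\setminus G$, this gives
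$$\int_V A\nabla u_1\cdot\nabla\phi+g(x,u_1)\phi=0.$$

Apply Proposition 3 to $D_1$, with $\chi=1$ on $V$, and take $\phi=\eta_k\arctan u_1$. Then
$$\int_V\eta_k\,e(u_1)\le\frac\pi2\int_V|A\nabla u_1\cdot\nabla\eta_k|\to0.$$
By (2.1), $|V|=0$. Testing each equation with $\arctan u_i$ now gives
$$\int_{U_2}e(u_2)=\ell(\arctan u_2)=\ell(\arctan u_1)=\int_{U_1}e(u_1)=\int_Ge(u_2).$$
By (2.1) again, $|U_2\setminus G|=0$. Hence $|D_1\triangle D_2|=0$. The sets $(\operatorname{int}D_1)\setminus D_2$ and $(\operatorname{int}D_2)\setminus D_1$ are open and null, hence empty. ∎

## 3. Cut-off functions in the plane

**Lemma 4.** *Let $U\subset\mathbb R^2$ be a bounded domain. Assume that the union $K_0$ of the one-point components of $K=\mathbb R^2\setminus U$ is polar. Let $X\in L^2(U)^2$ and $h\in L^2(U)$ satisfy*
$$\int_UX\cdot\nabla\phi+h\phi=0\qquad\text{for all }\phi\in H^1(U).\tag{3.1}$$
*For every compact $Q\subset U$ and every $\varepsilon>0$ there is $\eta\in H^1(U)$, compactly supported in $U$, with $0\le\eta\le1$, $\eta=1$ on $Q$, and $\int_U|X\cdot\nabla\eta|<4\varepsilon$.*

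This proves Proposition 3 under (a). Indeed, a one-point component of $K$ is a one-point component of $D$, and (3.1) holds for
$$X=\chi A\nabla u,\qquad h=\chi(g(x,u)-f)+A\nabla u\cdot\nabla\chi.$$

Stream functions that are constant on each defect are a classical tool for the linear problem; see [5, 6]. Here $X$ is not divergence free, so we first extract a divergence-free field parallel to $X$.

*Proof.* **Step 1: choice of a level.** Enlarge $Q$ so that it is connected and $\int_{U\setminus Q}|h|<\varepsilon$. Put
$$d=\operatorname{dist}(\cdot,Q),\qquad t_0=\operatorname{dist}(Q,K),\qquad b=X\cdot\nabla d.$$
Choose $\theta\in C_c^\infty(U;[-1,1])$ with $\int_U(|b|-\theta b)<\varepsilon t_0$. The function $t\mapsto\int_{U\cap\{d\le t\}}(|b|-\theta b)$ is nondecreasing, so it has derivative less than $\varepsilon$ at some $t\in(0,t_0)$. For this $t$,
$$\limsup_{s\downarrow0}\frac1s\int_{\{t<d<t+s\}}(|b|-\theta b)<\varepsilon.\tag{3.2}$$
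The set $Q'=\{d\le t\}\subset U$ is compact and connected. Let $L=U\setminus Q'$.

**Step 2: removing the divergence.** We claim that there is a measurable $r:L\to[0,1]$ such that
$$\Big|\int_LrX\cdot\nabla\phi+h\phi\Big|\le\varepsilon\|\phi\|_{L^\infty(Q')}\qquad\text{for all }\phi\in H^1(U)\cap L^\infty(U).\tag{3.3}$$
Consider
$$\Lambda(r,\phi)=\int_L(rX\cdot\nabla\phi+h\phi)-\varepsilon\|\phi\|_{L^\infty(Q')}.$$
It is concave in $\phi$. It is affine and weak-* continuous in $r$, which ranges over a weak-* compact convex set. The minimax theorem [13] therefore gives $\min_r\sup_\phi\Lambda=\sup_\phi\min_r\Lambda$.

Given $\phi$, put $m=\|\phi\|_{L^\infty(Q')}$, let $\phi_m$ be the truncation of $\phi$ at $\pm m$, and take $r=1_{\{|\phi|>m\}}$. Testing (3.1) with $\phi-\phi_m$ gives
$$\Lambda(r,\phi)=\int_Lh\phi_m-\varepsilon m\le0.$$
So a single $r$ satisfies $\Lambda(r,\pm\phi)\le0$ for all $\phi$. This is (3.3).

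For $0<s<t_0-t$, let $\zeta_s=\min\{1,(1-(d-t)/s)^+\}$. Taking $\phi=\theta\zeta_s$ in (3.3) gives
$$\limsup_{s\downarrow0}\frac1s\int_{\{t<d<t+s\}}r\theta b\le\varepsilon.$$
Since $r|b|\le r\theta b+(|b|-\theta b)$, (3.2) shows that $\int_Lr|X\cdot\nabla\zeta_s|<2\varepsilon$ for some $s$. Put $\zeta=\min\{1,\frac32\zeta_s\}$. This Lipschitz function has compact support in $U$, equals $1$ near $Q'$, and satisfies
$$\int_Lr|X\cdot\nabla\zeta|<3\varepsilon.\tag{3.4}$$

**Step 3: a stream function.** Let $Y=(1-r)X$ on $L$ and $Y=0$ on $K$. By (3.1) and (3.3), $\int_LY\cdot\nabla\phi=0$ for every bounded $\phi\in H^1(U)$ that vanishes near $Q'$. In particular $\operatorname{div}Y=0$ in $\mathbb R^2\setminus Q'$.

Since $Q'$ is connected and $Y$ vanishes near infinity, $Y$ has a single-valued stream function on $\mathbb R^2\setminus Q'$ that vanishes near infinity. Cutting it off close to $Q'$, we get a compactly supported $v\in H^1(\mathbb R^2)$ with
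$$\nabla^\perp v=Y\quad\text{on }\{\zeta<1\}\supset K.\tag{3.5}$$

For bounded $\phi\in H^1(U)$ we have $\int_U\nabla^\perp v\cdot\nabla\phi=0$. To see this, split $\phi$ into $\zeta\phi$, which has compact support, and $(1-\zeta)\phi$, which vanishes near $Q'$. By truncation, the identity holds for all $\phi\in H^1_{\rm loc}(U)$ with $\nabla\phi\in L^2(U)$.

In any domain, the orthogonal complement of these gradients is the $L^2$ closure of the divergence-free fields in $C_c^\infty(U)^2$ [14, Theorem III.1.1]. Taking stream functions of approximating fields, we obtain $v_k\in C_c^\infty(\mathbb R^2)$, locally constant near $K$, with $v_k\to v$ in $H^1(\mathbb R^2)$. Each $v_k$ is constant on each component of $K$. We may assume $\|v_{k+1}-v_k\|_{H^1}\le4^{-k}$. From now on $v$ denotes $\lim v_k$ wherever this limit exists.

**Step 4: the set $v(K\setminus K_0)\subset\mathbb R$ is null.** By Fubini's theorem, $v_k\to v$ in $H^1(l)$, and hence uniformly on $l$, for almost every horizontal or vertical line $l$. On such a line $v$ is absolutely continuous, and its derivative vanishes a.e. on $K\cap l$. So $v(K\cap l)$ is null.

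Choose a countable dense family of such lines in each of the two directions. A component of $K$ with more than one point projects onto a nondegenerate interval of some axis, so it meets a line of the family. On the whole component, $v_k$ then converges to the value of $v$ at the meeting point. The claim follows.

**Step 5: the cut-off.** Let $\delta>0$. Choose $w_0\ge0$ with $\|w_0\|_{H^1}<\delta$ and $w_0\ge1$ a.e. on an open set $O_0\supset K_0$. For large $N$, the lower semicontinuous function
$$S=\sum_{k\ge N}2^k|v_{k+1}-v_k|$$
satisfies $\|S\|_{H^1}<\delta$. Put $w=w_0+S$ and $O=O_0\cup\{S>1\}$.

The set $O$ is open, $w\ge1$ a.e. on $O$, and $v_k\to v$ uniformly outside $O$. Hence $Z=v(\partial U\setminus O)$ is compact, and it is null by Step 4. Define
$$\beta_j(y)=\min\{1,(j\operatorname{dist}(y,Z)-1)^+\},\qquad\kappa_j=(1-w)^+\beta_j(v),\qquad\eta_j=\zeta+(1-\zeta)\kappa_j,$$
with $\beta_j\equiv1$ if $Z$ is empty.

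The first factor of $\kappa_j$ vanishes a.e. on $O$. The restriction of $v$ to $\mathbb R^2\setminus O$ is continuous, so the second factor vanishes on a relative neighbourhood of $\partial U\setminus O$ in that set. Thus $\eta_j|_U\in H^1(U)$ has compact support in $U$. It takes values in $[0,1]$ and equals $1$ on $Q$.

By (3.5), $X\cdot\nabla v=0$ a.e. on $U\cap\{\zeta<1\}$. Therefore
$$|X\cdot\nabla\eta_j|\le\big(w+1-\beta_j(v)\big)|X\cdot\nabla\zeta|+|X||\nabla w|.$$
As $j\to\infty$, we have $1-\beta_j(v)\to1_{\{v\in Z\}}$. Since $Z$ is null, $\nabla v=0$ a.e. on $\{v\in Z\}$. Hence $X=rX$ a.e. on $U\cap\{v\in Z,\ \zeta<1\}$. By (3.4),
$$\limsup_{j\to\infty}\int_U|X\cdot\nabla\eta_j|\le3\varepsilon+2\delta\,\|X\|_2\,(1+\|\nabla\zeta\|_\infty).$$
Take $\delta$ small and then $j$ large. ∎

## 4. Cut-off functions for $W^{1,2}$ graphs

For $\varphi\in C(\mathbb R^{n-1})\cap W^{1,2}_{\rm loc}$, write
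$$t(x)=x_n-\varphi(x'),\qquad N_\rho=\{|x'|_\infty<\rho,\ |t|<\rho\},\qquad N_\rho^+=N_\rho\cap\{t>0\}.$$

**Lemma 5.** *Let $A$ be Lipschitz, $h\in L^\infty$ and $u\in H^1(N_{4\rho}^+)$. Assume that $\int A\nabla u\cdot\nabla\phi+h\phi=0$ for all $\phi\in H^1(N_{4\rho}^+)$ vanishing near $\partial N_{4\rho}$. Then*
$$\lim_{s\downarrow0}\frac1s\int_{N_\rho\cap\{0<t<s\}}|A\nabla u\cdot\nabla t|=0.$$

*Proof.* **Step 1: energy in a layer.** We use translations, following Savaré [15]. Choose $\omega\in C_c^\infty(N_{4\rho})$ equal to $1$ on $N_{3\rho}$, and put
$$w=\omega u,\qquad P=u\nabla\omega,\qquad F=-\omega h-A\nabla u\cdot\nabla\omega.$$
On $\{t>0\}$ we have $w,P\in H^1$ and $F\in L^2$. Testing the equation with $\omega\phi$ shows that $w$ minimizes
$$\mathcal E(v)=\int_{\{t>0\}}A(\nabla v-P)\cdot(\nabla v-P)-2Fv$$
over $H^1(\{t>0\})$.

Translation by $se_n$, $s>0$, changes $w$ and $P$ by $O(s)$ in $L^2(\{t>0\})$, and changes $A$ by $O(s)$ uniformly. Hence
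$$0\le\mathcal E(w(\cdot+se_n))-\mathcal E(w)=-\int_{\{0<t<s\}}\omega^2A\nabla u\cdot\nabla u+O(s).$$
It follows that
$$\int_{N_{3\rho}\cap\{0<t<s\}}|\nabla u|^2\le Cs.\tag{4.1}$$

**Step 2: flattening and freezing.** The map $(y,t)\mapsto(y,\varphi(y)+t)$ is a measure-preserving homeomorphism. Let $\tilde u,\xi,\tilde A,\tilde h$ be the compositions of $u,\nabla u,A,h$ with it. For $p\in\mathbb R^{n-1}$ define the matrix $M(p)$ by $M(p)z=(z'+z_np,z_n)$. Then $M(p)M(p')=M(p+p')$.

By interior regularity $u\in C^1(N_{4\rho}^+)$. The chain rule gives $\nabla\tilde u=M(\nabla\varphi)\xi\in L^1$, so $\tilde u\in W^{1,1}$ up to $t=0$. Put
$$B=M(-\nabla\varphi)^T\tilde A\xi.$$
Its last component $B_n$ is $A\nabla u\cdot\nabla t$ in the new coordinates. Smooth functions of $(y,t)$ are $H^1$ functions of $x$, because $\nabla\varphi\in L^2_{\rm loc}$. Therefore
$$\int_{\{t>0\}}B\cdot\nabla\phi+\tilde h\phi=0\qquad\text{for all }\phi\in C_c^\infty((-4\rho,4\rho)^n).\tag{4.2}$$

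Cover $H=(-\rho,\rho)^{n-1}$ by the cubes $q$ of a grid of small side $r$ that meet it. Let $Z_q=3q\times(0,2r)$, let $p_q$ be the mean of $\nabla\varphi$ on $q$, and let $A_q$ be the value of $\tilde A$ at the centre of $q\times\{0\}$. Approximating $\nabla\varphi$ in $L^2$ by continuous functions shows that $\sum_q\int_{3q}|\nabla\varphi-p_q|^2\to0$ as $r\to0$.

Fix $\lambda>1$, and call $q$ *good* if $|p_q|\le\lambda$. The other cubes have total measure at most $C\lambda^{-2}$. For good $q$, set
$$\bar A_q=M(-p_q)^TA_qM(-p_q),\qquad E_q=B-\bar A_q\nabla\tilde u,\qquad m_q=\int_{Z_q}(|E_q|+r|\tilde h|).$$
Since $\tilde A$ is uniformly continuous on bounded sets,
$$|E_q|\le C_\lambda\big(|\nabla\varphi-p_q|+o(1)\big)|\xi|\quad\text{on }Z_q.$$
The sets $Z_q$ have bounded overlap. By Cauchy–Schwarz and (4.1),
$$\sum_{q\text{ good}}m_q=o(r),\qquad\sum_q\int_{Z_q}|\nabla\tilde u|\le Cr.\tag{4.3}$$

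**Step 3: one good cube.** We claim that for $\delta>0$ and $0<\varepsilon<1$,
$$\big|\{|B_n|>\delta\}\cap(q\times(0,\varepsilon r))\big|\le\frac{C_\lambda}{\delta}\Big(\varepsilon^2\int_{Z_q}|\nabla\tilde u|+m_q\Big).\tag{4.4}$$
By scaling, take $r=1$. Put $a=\bar A_qe_n$ and $Rz=z-2z_na/a_n$. The involution $R$ fixes $\{z_n=0\}$ pointwise and satisfies $Ra=-a$ and $R\bar A_qR^T=\bar A_q$.

Let $\hat Z$ be the interior of $\overline{Z_q}\cup R\overline{Z_q}$. It contains a $c_\lambda$-neighbourhood of $q\times[0,1]$. Extend $\tilde u$ and $\tilde h$ to $\hat Z$ so that they are even under $R$, and extend $E_q$ by $E_q\circ R=RE_q$. Testing (4.2) with $\phi+\phi\circ R$ gives
$$\operatorname{div}(\bar A_q\nabla\tilde u)=\tilde h-\operatorname{div}E_q\quad\text{in }\hat Z.$$

Extend $\tilde h$ and $E_q$ by zero outside $\hat Z$. Let $v$ be the convolution of $\tilde h-\operatorname{div}E_q$ with the fundamental solution of $\operatorname{div}(\bar A_q\nabla\,\cdot)$. Then $v$ is even under $R$, and $\|v\|_{L^1(\hat Z)}\le C_\lambda m_q$.

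The function $v_1=\tilde u-v$ is even and solves the homogeneous equation in $\hat Z$. So it is smooth, and $a\cdot\nabla v_1=0$ on $\{t=0\}$. Interior estimates for second derivatives and the $L^1$ Poincaré inequality give
$$|a\cdot\nabla v_1(y,t)|\le C_\lambda\,t\,\Big(\int_{Z_q}|\nabla\tilde u|+m_q\Big)\quad\text{on }q\times(0,1).$$

Also $v=\tilde u-v_1\in W^{1,1}_{\rm loc}(\hat Z)$. Apply the Calderón–Zygmund weak $(1,1)$ estimate to the mollifications of $E_q$, and Young's inequality to the term containing $\tilde h$. Passing to the limit gives
$$\big|\{|a\cdot\nabla v|+|E_q|>\delta/2\}\cap(q\times(0,1))\big|\le C_\lambda m_q/\delta.$$
Since $B_n=a\cdot\nabla v_1+a\cdot\nabla v+E_q\cdot e_n$, Chebyshev's inequality for the first term yields (4.4).

**Step 4: conclusion.** Take $r=s/\varepsilon$ and sum (4.4) over the good cubes. By (4.3),
$$\limsup_{s\downarrow0}\frac1s\big|\{|B_n|>\delta\}\cap(H\times(0,s))\big|\le C\lambda^{-2}+C_\lambda\varepsilon/\delta.$$
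Let $\varepsilon\to0$ and then $\lambda\to\infty$. Thus the functions $(y,\tau)\mapsto B_n(y,s\tau)$ tend to $0$ in measure on $H\times(0,1)$.

These functions are bounded by $C|\xi(y,s\tau)|\,(1+|\nabla\varphi(y)|)$. The first factor is bounded in $L^2$ by (4.1), and the second is a fixed $L^2$ function. So they are uniformly integrable, and they tend to $0$ in $L^1$. This is the assertion. ∎

*Proof of Proposition 3 under (b).* Take $w\ge0$ of small $H^1$ norm, with $w\ge1$ a.e. on an open set $O$ containing the exceptional polar set.

Cover the compact set $\partial U\setminus O$ by finitely many small graph neighbourhoods $N_\rho$, with height functions $t_l$. Choose them so that each corresponding $N_{4\rho}$ either misses $\overline\Sigma$ or lies in $\{\chi=0\}$. Lemma 5 applies to those of the first kind, with $h=g(x,u)-f$. In case (L), square integrability of $u$ there follows by integrating $\partial_nu$ along vertical segments.

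Take smooth $\omega_l\ge0$, compactly supported in these neighbourhoods, with $\sum\omega_l\le1$ everywhere and $\sum\omega_l=1$ near $\partial U\setminus O$. Take a smooth $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Then
$$\eta_s=(1-w)^+\Big(1-\sum_l\omega_l\,\beta(t_l/s)\Big)$$
belongs to $H^1(U)$, takes values in $[0,1]$, and has compact support in $U$.

As $s\to0$, we have $\eta_s\to(1-w)^+$ a.e. in $U$. By Lemma 5 and dominated convergence,
$$\limsup_{s\downarrow0}\int_U\chi|A\nabla u\cdot\nabla\eta_s|\le\|A\nabla u\|_2\|\nabla w\|_2.$$
Let $\|w\|_{H^1}\to0$ and take a diagonal sequence. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

We build two self-similar networks of thin bands. They have the same incoming bands and different outgoing bands. Points of the plane are written $(x,y)$, and $\varepsilon>0$ is fixed and small.

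**Step 1: the generator.** For $j=-1,0,1$, let $\gamma_j$ be the piecewise linear function on two intervals such that the graph of $12\gamma_j$ has the following vertices.

| $j$ | incoming piece | outgoing piece |
|---|---|---|
| $1$ | $(0,0),(1,0),(2,3)$ | $(9,4),(19,4),(20,3),(21,3)$ |
| $0$ | $(0,0),(12,0)$ | $(19,1),(20,3),(21,3)$ |
| $-1$ | $(0,0),(1,0),(2,-3)$ | $(9,-2),(10,0),(11,0),(12,-3),(19,-3),(20,3),(21,3)$ |

Each piece defines a closed *band*, the image of the area-preserving map
$$\Phi(s,t)=(s,\ \gamma_j(s)+2j\varepsilon+t),\qquad|t|\le\varepsilon.$$
Let $P^+$ be the union of the six bands, and let $P^-$ be its reflection in the $x$-axis. The bands of $P^-$ are parametrized in the same way, with $-\gamma_{-j}$ in place of $\gamma_j$.

The six bands of $P^+$ have disjoint interiors, and they touch only as follows:

* the incoming bands lie side by side over $[0,1]$;
* the outgoing bands lie side by side over $[20,21]$;
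* incoming band $0$ and outgoing band $-1$ share a side over $[10,11]$.

The last contact makes $\operatorname{int}P^\pm$ a *connected* polygonal Lipschitz domain.

Put
$$Q=[0,21]\times[-\tfrac12,\tfrac12],\qquad E=\{0\}\times[-3\varepsilon,3\varepsilon],\qquad F^\pm=E+(21,\pm\tfrac14),$$
$$T_jz=\tfrac13z+(a_j,\ \tfrac j4+2j\varepsilon),\qquad a_{\pm1}=2,\quad a_0=12.$$
The rectangles $T_jQ$ are disjoint and lie in $\operatorname{int}Q$. From the table,
$$P^\pm\subset Q,\qquad P^\pm\cap\partial Q=E\cup F^\pm,\qquad P^\pm\cap T_jQ=T_jE\cup T_jF^\pm.$$
Incoming band $j$ ends at $T_jE$, and outgoing band $j$ starts at $T_jF^\pm$.

The sets $P^+$ and $P^-$ have the same incoming bands. Otherwise their interiors overlap only in three small parallelograms, near $(19\frac14,\pm\frac18)$ and $(19\frac12,0)$. At each of these, two straight bands cross, with slopes $k,k'$ satisfying $|k-k'|\in\{\frac23,1\}$.

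**Step 2: a common conductivity.** At a crossing, put $e=(1,k)$ and $e'=(1,k')$. Define a positive definite symmetric matrix $A_0$ by
$$A_0^{-1}e\cdot e=A_0^{-1}e'\cdot e'=1,\qquad A_0^{-1}e\cdot e'=\sqrt{1-(k-k')^2}.$$
The Gram determinant is $(k-k')^2=\det(e,e')^2$, so $\det A_0=1$. Choose $\mu$ so that $\mu e+(0,1)$ is $A_0^{-1}$-orthogonal to $e$. These two vectors have determinant $1$, so they are $A_0^{-1}$-orthonormal.

Let $\omega(s)$ be smooth, equal to $1$ near the abscissa of the crossing, and supported within distance $\frac1{10}$ of it. The field
$$\big(\omega(s)t,\ \tfrac12\omega'(s)(\varepsilon^2-t^2)\big)$$
is divergence free and tangent to the lines $t=\pm\varepsilon$. Precompose the parametrization of the band of slope $k$ with the time-$\mu$ flow of this field. This preserves area and does not change the band.

For small $\varepsilon$, the flow map is $(s,t)\mapsto(s+\mu t,t)$ for $s$ in a fixed neighbourhood of the crossing. So on the parallelogram the new parametrization, still called $\Phi$, has derivative with columns $e$ and $\mu e+(0,1)$. Hence $D\Phi\,D\Phi^T=A_0$ there. Do this for both bands at all three crossings.

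On each band, define $A$ and $\sigma$ by
$$A\circ\Phi=D\Phi\,D\Phi^T,\qquad\sigma(\Phi(s,t))=s.$$
Then $A$ is well defined a.e. on $P^+\cup P^-$. It is bounded and uniformly elliptic, with $\det A=1$. We also obtain one function $\sigma^\pm$ on each of $P^\pm$, equal to $x$ outside the modified stretches. Changing variables shows that, on every band $S$ and for $w\in H^1(\operatorname{int}S)$,
$$A\nabla\sigma\cdot\nabla\sigma=1,\qquad\int_SA\nabla\sigma\cdot\nabla w=\int_{\text{right end}}w\,dy-\int_{\text{left end}}w\,dy.\tag{5.1}$$

**Step 3: the domains.** Take all copies $TP^\pm$, where $T=T_{j_1}\cdots T_{j_m}$ and $m\ge0$. On them define
$$A(Tz)=A(z),\qquad(\sigma^\pm-x)(Tz)=3^{-m}(\sigma^\pm-x)(z).$$
Copies with different $T$ have disjoint interiors, whatever their signs. Add the mirror images of all copies in the line $x=21$, reflecting $A$ and setting $\sigma^\pm(42-x,y)=42-\sigma^\pm(x,y)$. Call the rectangles $TQ$ and their mirror images the *cells of generation $m$*.

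Let $\gamma$ equal $1$ on $[0,42]$, vanish outside $(-1,43)$, and be linear in between. Set
$$\Omega=\{-2<x<44,\ |y|<\gamma(x)+9\varepsilon\}.$$
Add to both networks the four bands forming
$$\{-2\le x\le44,\ 3\varepsilon\le|y|-\gamma(x)\le9\varepsilon\}\quad\text{and}\quad([-2,0]\cup[42,44])\times[-3\varepsilon,3\varepsilon].$$
Parametrize them by vertical shears as in Step 1. This defines $A$ on them, with $\sigma^\pm=x$. Put $A=I$ wherever it is not yet defined. Now (5.1) holds on all bands.

Let $U^\pm$ be the interior of the union of the bands of the respective network, and let $D^\pm=\Omega\setminus U^\pm$. The sets $U^\pm$ are connected and contain a collar of $\partial\Omega$, and $|D^+\triangle D^-|>0$. The function $\sigma^\pm$ is bounded and locally Lipschitz in $U^\pm$, with bounded gradient.

Let $\mathcal C$ be the compact set of points that lie in a cell of every generation. It is covered by $2\cdot3^m$ cells of diameter $O(3^{-m})$, so $\mathcal H^1(\mathcal C)<\infty$. Away from $\mathcal C$, each $D^\pm$ is locally a finite union of nondegenerate closed polygons. Moreover, every cell contains interior points of $D^\pm$. Hence $D^\pm$ is the closure of its interior, and its one-point components lie in $\mathcal C$.

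**Step 4: the weak Neumann condition.** We claim that for every $w\in H^1(U^\pm)$,
$$\int_{U^\pm}A\nabla\sigma^\pm\cdot\nabla w=\int_{\partial\Omega\cap\{x=44\}}w\,dy-\int_{\partial\Omega\cap\{x=-2\}}w\,dy.\tag{5.2}$$
Sum (5.1) over the finitely many bands outside the cells of generation $m$. The end terms cancel, except for those in (5.2) and those at the entrance and exit of each of these cells.

The segments $E$ and $F^\pm$ have equal length, and $\operatorname{int}P^\pm$ is a connected Lipschitz domain. The $L^1$ trace and Poincaré inequalities therefore give
$$\Big|\int_{TE}w\,dy-\int_{TF^\pm}w\,dy\Big|\le C\int_{TP^\pm}|\nabla w|.$$
By scaling, $C$ is independent of $T$. The same bound holds in the mirrored cells.

The total error, including the omitted part of the volume integral, is thus at most $C\int|\nabla w|$ over the part of $U^\pm$ in the cells of generation $m$. These cells have total area $O(3^{-m})$. Letting $m\to\infty$ proves (5.2).

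**Step 5: equal data.** Let $\Sigma=\partial\Omega$ and $\Omega_1=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)<\varepsilon\}$. Choose a nonzero smooth $f=f(x)\ge0$ supported in $(-2,-2+\varepsilon)$. Let $u_0$ solve
$$-u_0''+u_0^3=f\ \text{ on }(-2,44),\qquad u_0'(-2)=u_0'(44)=0.$$
Put $u^\pm=u_0(\sigma^\pm)\in H^1(U^\pm)\cap L^\infty(U^\pm)$.

For $\phi\in H^1(U^\pm)$, take $w=u_0'(\sigma^\pm)\phi$ in (5.2). Since $A\nabla\sigma^\pm\cdot\nabla\sigma^\pm=1$ and $f(\sigma^\pm)=f(x)$, we obtain
$$\int_{U^\pm}A\nabla u^\pm\cdot\nabla\phi+\big((u^\pm)^3-f\big)\phi=0.$$
Thus $u^\pm$ are the solutions of (1.1), and both equal $u_0(x)$ on $\partial\Omega$.

**Step 6: the Laplacian.** By (5.2), the functions $\sigma^\pm$ solve (L), with $\psi=1$ on the right end of $\Omega$, $\psi=-1$ on the left end, and $\psi=0$ elsewhere. They agree on $\partial\Omega$.

Since $\det A=1$, the measurable Riemann mapping theorem [9] gives a quasiconformal map $\Psi$ of $\Omega$ onto a rectangle such that
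$$D\Psi\,A\,D\Psi^T=(\det D\Psi)\,I.$$
It extends to a homeomorphism of the closures, and we choose the rectangle so that the two ends of $\Omega$ go to its vertical sides.

Near the ends $A=I$. So $\Psi$ is conformal there and extends by reflection across the ends and their right-angled corners. In particular, the transported boundary current is bounded.

The map $\Psi$ carries the $A$-energy form to the Dirichlet form, and it identifies the bounded functions of finite energy. By truncation, these suffice as test functions. Hence $\sigma^\pm\circ\Psi^{-1}$ solve (L) with $A=I$ and the same Cauchy data, for the distinct cavities $\Psi(D^\pm)$. Each of these is the closure of its interior. Taking products with an $(n-2)$-dimensional cube gives the example in dimension $n$. ∎
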